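\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\ex}{\mathbf{e}_x}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mcL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[A Short Proof of the Sharp Material Interface Limit]
{A Short Proof of the Sharp Material Interface Limit of the Darcy-Boussinesq System}
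\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dong and Wang proved that convection in a layered porous medium with transition
zones of width $\eps$ converges to the sharp interface model at the rate
$\eps^{1/2}$, and that the velocity develops a boundary layer. We give a short,
self-contained proof based on $L^2$ methods. One stability inequality, applied
first to a solution and its horizontal translate and then to the two models,
yields both the uniform bounds and the convergence. The proof requires less
regularity of the initial datum. It also gives the boundary layer in closed form,
with a uniform error of order $\eps^{1/2}$ in place of $\eps^{1/4-}$.
\end{abstract}
\maketitle

\section{Introduction}

Buoyancy-driven flow through a porous material is usually described by the
Darcy-Boussinesq system \cite{NB}. In many applications, among them the geological
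storage of carbon dioxide \cite{HN}, the material is stratified. It is then
customary to take the permeability and the diffusivity constant in each stratum and
to join the strata by transmission conditions \cite{MO,Hewitt}. Cao, Niu and Wang
\cite{CNW} established the well-posedness of this sharp interface model, as well as
its tangential and piecewise $H^2$ regularity.

Real strata are separated by thin zones in which the coefficients change
continuously. Dong and Wang \cite{DW} showed that the resulting diffuse interface
model converges to the sharp one on finite time intervals as the width $\eps$ of the
zones tends to zero. Their main theorem gives the rate $\eps^{1/2}$ in energy norms,
with up to two horizontal derivatives, and in the maximum norm for the
concentration and the pressure. They also identified a boundary layer in the
velocity. Their proof uses $W^{1,p}$ estimates for discontinuous coefficients with
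polynomial control of the constant in $p$, a hierarchy of regularity estimates for
the sharp model obtained by differentiating in space and time, Moser iterations for
the diffuse model, and a fractional anisotropic embedding.

Sha, Wang and Wu \cite{SWW} have since treated attractors and statistical quantities
in three dimensions, using $W^{1,p}$ pressure estimates and fractional powers of the
elliptic operator. Sha and Wang \cite{SW1,SW2,SW3} studied layers whose thickness or
permeability vanishes; uniform horizontal estimates play a part in \cite{SW3} as
well. We are not aware of another proof of the full set of estimates in \cite{DW}.

Our purpose is to prove these estimates by elementary means. Since the coefficients
depend on the vertical variable only, a horizontal translate of a solution is again
a solution. Hence a stability inequality with $k$ horizontal derivatives implies a
bound on $k+1$ horizontal derivatives, uniformly in $\eps$. Next, the sharp solution
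solves the diffuse equation up to a residual flux of size $\eps^{1/2}$, and the same
inequality turns this into the convergence theorem. Gronwall's lemma is used once,
and none of the tools of \cite{DW} listed above is needed. The boundary layer can
then be read off from Darcy's law.

The ingredients are classical, and our contribution is their arrangement. The
stability inequality follows the uniqueness proof of Lions and Prodi \cite{LP} for
the planar Navier-Stokes equations, with an anisotropic form of Ladyzhenskaya's
inequality (see, e.g., \cite{CW}). Regularity by translation is Nirenberg's method
\cite{Ni}. Bounding a gradient in a laminate through the tangential derivatives and
the normal flux goes back to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV};
see also \cite{LN}. The use of tangential regularity and an anisotropic embedding in
the present limit is due to \cite{DW}.

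Section 2 recalls the two models. Section 3 contains the stability inequality and
the bounds that follow from it. Convergence and the boundary layer are treated in
Section 4, and Section 5 has some closing remarks. The elementary anisotropic
inequalities that we use are proved in the Appendix.

\section{The sharp and diffuse material interface models}

We adopt the setting and the normalization of \cite{DW}: the porosity is constant,
the boundary data are homogeneous, and the domain is the periodic channel
$\Omega=\T\times(-H,0)$, $\T=\mathbb{R}/L\mathbb{Z}$, with coordinates $(x,z)$. The
final time $T>0$ is arbitrary.

\subsection{The sharp interface model}
Let $0=z_0>z_1>\dots>z_\ell=-H$, and let the permeability $K(z)$ and the diffusivity
$D(z)$ be positive constants on each interval $(z_j,z_{j-1})$. The velocity
$\bu=(u_1,u_2)$, the pressure $P$ and the concentration $\phi$ satisfy
\begin{equation}\label{model}
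\begin{gathered}
\bu=-K(\na P+\phi\ez),\qquad \dv\bu=0,\qquad
\pa_t\phi+\bu\cdot\na\phi-\dv(D\na\phi)=0,\\
\phi=u_2=0\ \text{ at } z=0,-H,\qquad \phi|_{t=0}=\phi_0 .
\end{gathered}
\end{equation}
The pressure has mean zero. The interfacial conditions are that
\begin{equation}\label{IBC}
u_2,\ P,\ \phi,\ D\pa_z\phi\quad\text{are continuous across } z=z_j,
\quad 1\le j\le \ell-1 .
\end{equation}

\subsection{The diffuse interface model}
The triple $(\bu^\eps,P^\eps,\phi^\eps)$ solves \eqref{model} with the same $\phi_0$
and with Lipschitz coefficients $K^\eps(z),D^\eps(z)$. These agree with $K,D$ outside
the transition zones $S_\eps=\bigcup_{j=1}^{\ell-1}\{|z-z_j|<\eps\}$, and
\begin{equation}\label{ell}
\lambda\le K,\ D,\ K^\eps,\ D^\eps\le\lambda^{-1}
\end{equation}
for some $\lambda>0$ independent of $\eps$. Linear interpolation across each zone, as
in \cite{DW}, is one such choice. We write $\delta K=K^\eps-K$,
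$\delta\phi=\phi^\eps-\phi$, and so on. The distance between the two media is
\begin{equation}\label{eta}
\eta:=\|\delta K\|_{L^2(-H,0)}+\|\delta D\|_{L^2(-H,0)}
\le 2\lambda^{-1}(2\ell\eps)^{1/2}.
\end{equation}

\section{Preliminary Estimates}

Sections 3.1 and 3.2 use only that the coefficients are measurable functions of $z$
obeying \eqref{ell}. They therefore apply to both models, with the same constants.
Throughout, $C$ may depend on $\lambda,L,H,T$ and the number of derivatives. Any
other dependence is stated, and $C$ never depends on $\eps$.

\subsection{Weak formulation}
Our norms count horizontal derivatives only. For $k\ge0$ let
$Y_k=L^2(-H,0;H^k(\T))$ and
\[
\|f\|_k^2=\sum_{i=0}^k\|\pa_x^if\|_{L^2(\Omega)}^2,\qquad
[f]_k=\sup_{z}\|f(\cdot,z)\|_{H^k(\T)},
\]
where suprema are essential suprema. Multiplication by a function $a=a(z)$ commutes
with $\pa_x$, so
\begin{equation}\label{thin}
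\|af\|_k\le\|a\|_{L^\infty}\|f\|_k,\qquad \|af\|_k\le\|a\|_{L^2(-H,0)}[f]_k .
\end{equation}
The second inequality is the source of the rate $\eps^{1/2}$. Let $V=H^1_0(\Omega)$
and
\begin{gather*}
V_k=\{f:\ \pa_x^if\in V,\ 0\le i\le k\},\qquad
E_k=L^\infty(0,T;Y_k)\cap L^2(0,T;V_k),\\
\|f\|_{E_k}=\|f\|_{L^\infty_t(Y_k)}+\|\na f\|_{L^2_t(Y_k)} .
\end{gather*}
Poincar\'e's inequality and \eqref{A1} give
\begin{equation}\label{poinc}
\|f\|_{k+1}+[f]_k\le C\|\na f\|_k\qquad\text{if $f\in V$ or $f$ has mean zero.}
\end{equation}

For $f\in L^2(\Omega)$, define the mean-zero pressure $\Pi f\in H^1(\Omega)$ and the
velocity $Uf$ by
\begin{equation}\label{darcy}
Uf=-K(\na\Pi f+f\ez),\qquad \int_\Omega Uf\cdot\na q=0\quad\forall q\in H^1(\Omega).
\end{equation}
The last condition says that $Uf$ is divergence free and has zero normal trace. The
operators $\Pi^\eps,U^\eps$ are defined in the same way from $K^\eps$.

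\begin{lemma}\label{lem-darcy}
Let $k\ge0$ and $(u_1,u_2)=Uf$. Whenever the right-hand sides are finite,
\begin{align}
\|\na\Pi f\|_k+\|Uf\|_k&\le C\|f\|_k,\label{D1}\\
\|\na(u_1/K)\|_k+\|\na u_2\|_k+[Uf]_k&\le C\|f\|_{k+1},\label{D2}\\
\|\na(\Pi^\eps g-\Pi f)\|_k+\|U^\eps g-Uf\|_k
&\le C\big(\|g-f\|_k+\eta\|f\|_{k+1}\big).\label{D3}
\end{align}
\end{lemma}

\begin{proof}
Given $G\in L^2(\Omega)^2$, the Lax-Milgram theorem provides a unique mean-zero
$p\in H^1$ such that $K\na p+G$ is orthogonal to all gradients, and
$\|\na p\|_0\le\lambda^{-1}\|G\|_0$. The map $G\mapsto\na p$ commutes with horizontal
translations, hence with $\pa_x$. Therefore
\begin{equation}\label{LM}
\|\na p\|_k\le\lambda^{-1}\|G\|_k .
\end{equation}
The choice $G=Kf\ez$ shows that $\Pi f$ is well defined and gives \eqref{D1}. Since
$u_1/K=-\pa_x\Pi f$ and $\pa_zu_2=-\pa_xu_1$, the first two terms of \eqref{D2} are
bounded by \eqref{D1} with $k+1$ in place of $k$. The third is then bounded by
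\eqref{A1}, applied to $u_1/K$ and $u_2$. Finally, with $p=\Pi^\eps g-\Pi f$,
\[
U^\eps g-Uf=-(K^\eps\na p+G),\qquad G=K^\eps(g-f)\ez-\frac{\delta K}{K}\,Uf .
\]
The left-hand side is orthogonal to gradients. So \eqref{D3} follows from \eqref{LM}
for $K^\eps$, together with \eqref{thin} and \eqref{D2}.
\end{proof}

Put $N_k(f)=\|f\|_k\|\na f\|_k$, so that $\|N_k(f)\|_{L^2(0,T)}\le\|f\|_{E_k}^2$. By
\eqref{A3}, \eqref{D1} and \eqref{poinc}, the convective flux satisfies
\begin{equation}\label{prod}
\|g\,Uf\|_k^2\le C\,N_k(f)\,N_k(g),\qquad f,g\in V_k,\quad k\ge0 .
\end{equation}
In particular $g\,Uf\in L^2_t(Y_k)$ when $f,g\in E_k$.

\begin{definition}
A weak solution of \eqref{model} is a function $\phi\in E_0$, together with
$P=\Pi\phi$ and $\bu=U\phi$, such that $\phi(0)=\phi_0$ and
\begin{equation}\label{weak}
\pa_t\phi+\dv(\phi\,U\phi-D\na\phi)=0\qquad\text{in } L^2(0,T;V^*).
\end{equation}
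\end{definition}

This agrees with the definition in \cite{DW}. Indeed,
$\dv(\phi\bu)=\bu\cdot\na\phi$, and the $L^2_t(L^p)$ integrability of $\bu$ and
$\na P$ required there for $p<\infty$ follows from \eqref{D2} and $H^1\subset L^p$.

We use two textbook facts about the space of $\theta\in L^2_t(V)$ with
$\pa_t\theta\in L^2_t(V^*)$; see \cite[Ch.~III, Lemma 1.2 and Theorem 2.1]{Temam}.
Its elements belong to $C([0,T];L^2)$ and obey the energy identity
$\frac{d}{dt}\|\theta\|_0^2=2\langle\pa_t\theta,\theta\rangle$. Moreover, it embeds
compactly in $L^2_t(L^2)$.

\subsection{Estimates on both models}
We begin with the stability inequality.

\begin{proposition}\label{prop-stab}
Let $k\ge0$, $F\in L^2_t(Y_k)$, and let $\phi,\chi\in E_k$ have norms at most $M$.
Suppose that $\phi$ satisfies \eqref{weak} and that
\[
\pa_t\chi+\dv(\chi\,U\chi-D\na\chi)=\dv F .
\]
Then
\begin{equation}\label{stab}
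\|\phi-\chi\|_{E_k}\le C(M)\big(\|\phi(0)-\chi(0)\|_k+\|F\|_{L^2_t(Y_k)}\big).
\end{equation}
\end{proposition}

\begin{proof}
The difference $\theta=\phi-\chi$ solves
\[
\pa_t\theta-\dv(D\na\theta)=-\dv(G+F),\qquad G=\theta\,U\phi+\chi\,U\theta .
\]
By \eqref{prod}, $\|G\|_k^2\le Ca\,\|\theta\|_k\|\na\theta\|_k$, where
$a=N_k(\phi)+N_k(\chi)$ satisfies $\|a\|_{L^2(0,T)}\le2M^2$. In particular
$G\in L^2_t(Y_k)$. For $i\le k$, the function $\pa_x^i\theta\in L^2_t(V)$ therefore
has its time derivative in $L^2_t(V^*)$. Summing the energy identities for these
functions gives
\[
\frac{d}{dt}\|\theta\|_k^2+2\lambda\|\na\theta\|_k^2\le2\|G+F\|_k\|\na\theta\|_k .
\]
Two applications of Young's inequality yield
\[
\frac{d}{dt}\|\theta\|_k^2+\lambda\|\na\theta\|_k^2
\le\lambda^{-1}\|G+F\|_k^2
\le\frac\lambda2\|\na\theta\|_k^2+Ca^2\|\theta\|_k^2+C\|F\|_k^2 ,
\]
and \eqref{stab} follows from Gronwall's lemma.
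\end{proof}

\begin{proposition}\label{prop-reg}
For each $\phi_0\in L^2(\Omega)$ there is a unique weak solution. If
$\phi_0\in Y_k$, then $\phi\in E_k$ and $\|\phi\|_{E_k}\le C(\|\phi_0\|_k)$.
\end{proposition}

\begin{proof}
Existence is the usual Galerkin argument, as in \cite{CNW}. We have
$\int_\Omega g\,Uf\cdot\na g=0$ for $f,g\in V$: take $q=g^2/2$ in \eqref{darcy} for
smooth $g$, and pass to the limit by \eqref{prod}. Hence the approximations built from
the Dirichlet eigenfunctions of $\mcL=-\dv(D\na\,\cdot\,)$ are bounded in $E_0$ by
$C\|\phi_0\|_0$. By \eqref{prod}, their time derivatives are bounded in $L^2_t(V^*)$.
A subsequence converges strongly in $L^2_t(L^2)$, so by \eqref{D1} the convective
fluxes converge in $L^1$. The limit is a weak solution with
$\|\phi\|_{E_0}\le C\|\phi_0\|_0$. It is unique by \eqref{stab} with $k=0$.

Suppose that the bound holds for some $k$, and let $\phi_0\in Y_{k+1}$. The translate
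$\phi_h(x,z,t)=\phi(x+h,z,t)$ solves \eqref{weak} and has the same $E_k$ norm as
$\phi$. By \eqref{stab} with $F=0$,
\[
\|\phi_h-\phi\|_{E_k}\le C(\|\phi_0\|_k)\,\|\phi_h(0)-\phi_0\|_k
\le C(\|\phi_0\|_k)\,|h|\,\|\phi_0\|_{k+1}.
\]
Divide by $|h|$ and let $h\to0$. By weak-$*$ compactness, $\pa_x\phi\in E_k$ with
norm at most $C(\|\phi_0\|_k)\|\phi_0\|_{k+1}$. This is the bound for $k+1$.
\end{proof}

\subsection{Estimates on the sharp interface model}
To make use of \eqref{thin} we need bounds on each horizontal line.

\begin{lemma}\label{lem-lines}
Let $m\ge1$ and $\phi_0\in V_m$. Then
\begin{equation}\label{lines}
\sup_t\big(\|\phi\|_{m+1}+[\bu]_m+[\phi]_m+[\na P]_m\big)
+\int_0^T[\na\phi]_m^2\,dt\le C(\|\na\phi_0\|_m).
\end{equation}
Moreover, for almost every $t$ the functions $u_2$, $P$, $\pa_xP$, $\phi$ and
$D\pa_z\phi$ are continuous on $\overline\Omega$. In particular \eqref{IBC} holds.
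\end{lemma}

\begin{proof}
Since $V_m\subset Y_{m+1}$, Proposition \ref{prop-reg} bounds $\phi$ in $E_{m+1}$.
Then \eqref{D2} bounds $\sup_t[\bu]_m$, and \eqref{A2} bounds $\bu\cdot\na\phi$ in
$L^2_t(Y_m)$. So for $i\le m$ the function $w=\pa_x^i\phi$ solves the linear problem
\[
\pa_tw+\mcL w=g:=-\pa_x^i(\bu\cdot\na\phi)\in L^2_t(L^2),\qquad w(0)\in V .
\]
In an orthonormal basis of eigenfunctions of $\mcL$, with eigenvalues $\mu_n>0$, this
reads $w_n'+\mu_nw_n=g_n$. Multiplying by $2\mu_nw_n$ gives
$(\mu_nw_n^2)'+\mu_n^2w_n^2\le g_n^2$. We integrate in time and sum over $n$ to get
\[
\|\sqrt D\,\na w(t)\|_0^2+\int_0^t\|\mcL w\|_0^2
\le\|\sqrt D\,\na w(0)\|_0^2+\int_0^t\|g\|_0^2 .
\]
Thus $\na\phi$ is bounded in $L^\infty_t(Y_m)$, and $\mcL\phi$ is bounded in
$L^2_t(Y_m)$. The first bound controls $[\phi]_m$ by \eqref{poinc}, and then
$[\na P]_m$ because $\na P=-\bu/K-\phi\ez$. The second, together with the bound in
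$E_{m+1}$, shows that
\[
\pa_z(\pa_x\phi)=\pa_x\pa_z\phi\qquad\text{and}\qquad
\pa_z(D\pa_z\phi)=-\mcL\phi-D\pa_x^2\phi
\]
are bounded in $L^2_t(Y_m)$. Applying \eqref{A1} to $\pa_x\phi$ and $D\pa_z\phi$
completes the proof of \eqref{lines}.

By these bounds and Lemma \ref{lem-darcy}, each of the five functions in the
statement lies in $Y_1$ together with its $z$-derivative, for almost every $t$. It is
therefore continuous, by Lemma \ref{lem-A}(1) and $H^1(\T)\subset C(\T)$.
\end{proof}

\section{Convergence}

In this section $\phi_0\in V_m$, and $C$ may also depend on $\|\na\phi_0\|_m$. By
\eqref{eta}, every bound $C\eta$ below is a bound of order $\eps^{1/2}$.

\subsection{Convergence of the concentration and the pressure}
We regard the sharp solution as an approximate solution of the diffuse model.

\begin{theorem}\label{thm-main}
Let $m\ge1$ and $\phi_0,\pa_x\phi_0,\dots,\pa_x^m\phi_0\in V$. Then, for
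$0\le k\le m$,
\begin{align}
\|\pa_x^k\delta\phi\|_{L^\infty(0,T;L^2)}
+\|\na\pa_x^k\delta\phi\|_{L^2(0,T;L^2)}&\le C\eta,\label{T1}\\
\|\na\pa_x^k\delta P\|_{L^\infty(0,T;L^2)}
+\|\pa_x^k\delta\bu\|_{L^\infty(0,T;L^2)}&\le C\eta,\label{T2}
\end{align}
and, for $0\le k\le m-1$,
\begin{equation}\label{T3}
\|\pa_x^k\delta\phi\|_{L^2(0,T;L^\infty)}
+\|\pa_x^k\delta P\|_{L^\infty(0,T;L^\infty)}\le C\eta .
\end{equation}
As $\eps\to0$, each term in the weak formulation of the diffuse model converges to
the corresponding term of \eqref{weak}, and the limit satisfies \eqref{IBC}.
\end{theorem}

\begin{proof}
Equation \eqref{weak} for the sharp solution can be rewritten as
\[
\pa_t\phi+\dv(\phi\,U^\eps\phi-D^\eps\na\phi)=\dv F,\qquad
F=\phi\,(U^\eps\phi-U\phi)-\delta D\,\na\phi .
\]
By \eqref{A2}, \eqref{D3} with $f=g=\phi$, and \eqref{thin},
\[
\|F\|_m\le C\eta\big([\phi]_m\|\phi\|_{m+1}+[\na\phi]_m\big).
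\]
Hence $\|F\|_{L^2_t(Y_m)}\le C\eta$ by \eqref{lines}. Proposition \ref{prop-reg}
bounds both $\phi^\eps$ and $\phi$ in $E_m$. Proposition \ref{prop-stab}, applied to
the diffuse model with $\chi=\phi$, now gives
\[
\|\delta\phi\|_{E_m}\le C\eta,
\]
which is \eqref{T1}. Next, \eqref{T2} follows from \eqref{D3} with $g=\phi^\eps$ and
$f=\phi$. By \eqref{poinc} we have $[\delta\phi]_m\le C\|\na\delta\phi\|_m$ and
$[\delta P]_m\le C\|\na\delta P\|_m$, so \eqref{A2} gives \eqref{T3}.

Finally, $\phi^\eps\to\phi$ in $C([0,T];L^2)$, and the differences of the fluxes,
\[
\phi^\eps\bu^\eps-\phi\bu=\delta\phi\,\bu^\eps+\phi\,\delta\bu,\qquad
D^\eps\na\phi^\eps-D\na\phi=D^\eps\na\delta\phi+\delta D\,\na\phi,
\]
are $O(\eta)$ in $L^2_t(L^2)$ by \eqref{T1}--\eqref{T3} and \eqref{lines}. So the
weak formulation passes to the limit term by term. The conditions \eqref{IBC} were
verified in Lemma \ref{lem-lines}.
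\end{proof}

\begin{remark}\label{rem-W}
Parts (1) and (2) of \cite[Theorem 4.1]{DW} are the cases $m=1$ and $m=2$. They are
stated there under the hypothesis $\phi_0,\dots,\pa_x^m\phi_0\in W$, where
\[
W=\{f\in V:\ \pa_xf\in H^1(\Omega),\ D\pa_zf\in H^1(\Omega)\}.
\]
That hypothesis is stronger than ours; it even implies $\phi_0\in V_{m+1}$.
\end{remark}

\subsection{Boundary layer behavior of the velocity}
We now take $m=2$. Since $u_1=-K\pa_xP$ and $\pa_xP$ is continuous, the jump of the
tangential velocity across an interface is
\begin{equation}\label{jump}
\llbracket u_1\rrbracket=-\llbracket K\rrbracket\,\pa_xP\qquad\text{at } z=z_j .
\end{equation}
If $\llbracket K\rrbracket\ne0$, this jump is present for generic data. To see this,
let $Z$ be the closed subspace of those $f\in L^2$ for which $\Pi f$ is constant on
$z=z_j$. Choose a smooth $p(z)$ with $p(z_j)=1$ and $\int_{-H}^0Kp=0$, and put
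$\kappa=2\pi/L$ and $r(z)=\int_{-H}^zKp$. Substitution in \eqref{darcy} shows that
$f=(\kappa^2r/K-p')\cos\kappa x$ has $\Pi f=p\cos\kappa x$. So $Z\neq L^2$, and
$V_2\setminus Z$ is open and dense in $V_2$. If $\phi_0\notin Z$, then
$\phi(t)\notin Z$ for small $t$, by continuity in $L^2$.

Darcy's law suggests the approximate velocity
\begin{equation}\label{v}
\bv^\eps:=(-K^\eps\pa_xP,\ u_2)=\bu-\delta K\,\pa_xP\,\ex ,
\end{equation}
which equals $\bu$ outside $S_\eps$. Its error is
$\bu^\eps-\bv^\eps=(-K^\eps\pa_x\delta P,\ \delta u_2)$. The first component is
uniformly $O(\eta)$ by \eqref{T3}. Since $\pa_z\delta u_2=-\pa_x\delta u_1$, the
inequalities \eqref{A2}, \eqref{A1} and \eqref{T2} give
$\|\delta u_2\|_{L^\infty}\le C[\delta u_2]_1\le C\|\delta\bu\|_2\le C\eta$. Thus
\begin{equation}\label{BL}
\|\bu^\eps-\bv^\eps\|_{L^\infty(\Omega\times(0,T))}\le C\eta .
\end{equation}

Dong and Wang use a different approximation, defined through a streamfunction:
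\begin{equation}\label{tilde}
-\Delta\tilde\psi^\eps=(K^\eps)'\pa_xP-K\pa_x\phi,\qquad \tilde\psi^\eps\in V,\qquad
\tilde\bu^\eps=(\pa_z\tilde\psi^\eps,-\pa_x\tilde\psi^\eps).
\end{equation}
To recover their statement we estimate $\bw=\tilde\bu^\eps-\bv^\eps$. As $K^\eps$ is
Lipschitz, the right-hand side of the Poisson equation is in $Y_1$. By $H^2$
regularity for the Dirichlet Laplacian and by \eqref{D2}, both $\bw$ and $\pa_x\bw$
are in $H^1$. Using $\pa_zu_2=K\pa_x^2P$ and $\pa_xu_2=-K(\pa_x\pa_zP+\pa_x\phi)$, we
find that the terms containing $(K^\eps)'$ cancel:
\[
\dv\bw=\delta K\,\pa_x^2P,\qquad
\curl\bw:=\pa_xw_2-\pa_zw_1=-\delta K\,\pa_x\pa_zP .
\]
Now $|\na\bw|^2=(\dv\bw)^2+(\curl\bw)^2-2\det\na\bw$, and the determinant has
integral zero because $w_2\in V$. The same holds for $\pa_x\bw$. Hence, by
\eqref{thin} and \eqref{lines},
\[
\|\na\bw\|_1=\|\delta K\,\pa_x\na P\|_1\le\eta\,[\na P]_2\le C\eta .
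\]
The component $w_1=\pa_z\tilde\psi^\eps+K^\eps\pa_xP$ has mean zero, so \eqref{poinc}
applies to both components. With \eqref{A2} it gives $\|\bw\|_{L^\infty}\le C\eta$.
We have proved the following theorem.

\begin{theorem}\label{thm-u}
Let $\phi_0,\pa_x\phi_0,\pa_x^2\phi_0\in V$.
\begin{enumerate}
\item The sharp interface velocity obeys \eqref{jump}. For generic data it is
discontinuous across each interface at which $K$ jumps.
\item Outside the transition zones,
$\|\bu^\eps-\bu\|_{L^\infty((\Omega\setminus S_\eps)\times(0,T))}\le C\eta$.
\item In the whole domain, $\bu^\eps$ and $\tilde\bu^\eps$ both equal $\bu$ plus the
boundary layer $-\delta K\,\pa_xP\,\ex$, up to errors bounded by $C\eta$. In
particular,
\[
\|\bu^\eps-\tilde\bu^\eps\|_{L^\infty(\Omega\times(0,T))}\le C\eta .
\]
Equivalently, $\tilde\psi^\eps$ approximates the streamfunction
$\psi^\eps=\int_{-H}^zu_1^\eps$ to order $\eta$ in $L^\infty_t(W^{1,\infty})$.
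\end{enumerate}
\end{theorem}

This contains \cite[Theorem 4.2]{DW}, where the rates in (2) and (3) are $\eps^{1/4}$
and $\eps^{1/4-}$.

\section{Conclusion and Remarks}

Both theorems of \cite{DW} follow from the stability inequality \eqref{stab} and the
$L^2$ theory of Darcy's law. The proofs of \eqref{T1}--\eqref{T3} and \eqref{BL} used
nothing about the coefficients beyond \eqref{ell} and their independence of $x$. The
solution therefore depends in a Lipschitz manner on arbitrary measurable profiles
$K,D$ obeying \eqref{ell}, measured in $L^2(-H,0)$. The Lipschitz constant does not
depend on the number or the thickness of the layers. On the other hand, the constants
grow with $T$, and the translation argument requires flat interfaces.

\begin{remark}
The problem in \cite{DW} is planar, but some lemmas there are also stated in three
dimensions. We record how Theorem \ref{thm-main} extends to $x\in\T^2$; nothing above
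depends on this remark. Now \eqref{A2} holds for $k\ge2$ and derivatives of order at
most $k-2$, so we take $m\ge2$. Then $\phi_0$ is bounded. Testing with
$(\pm\phi-\|\phi_0\|_{L^\infty})_+$ shows that weak solutions of either model, in the
sense of \cite{DW}, satisfy $|\phi|\le\|\phi_0\|_{L^\infty}$. In place of \eqref{A3},
the Sobolev and trace inequalities give
\begin{equation}\label{3d}
\|fg\|_0\le\|f\|_{L^2_z(L^4_x)}\|g\|_{L^\infty_z(L^4_x)}
\le C\|f\|_1\|g\|_{H^1(\Omega)} .
\end{equation}
In Proposition \ref{prop-stab}, assume also that $|\phi|,|\chi|\le M$, and expand
$\pa_x^\alpha G$, $|\alpha|\le k$, by the Leibniz rule. The term
$(\pa_x^\alpha\theta)U\phi$ lies in $L^2_t(L^2)$, by boundedness if $k=0$ and by
\eqref{3d} otherwise. It is orthogonal to $\na\pa_x^\alpha\theta$ and drops out of the
energy identity. The term $\chi\,\pa_x^\alpha U\theta$ has $L^2$ norm at most
$CM\|\theta\|_k$. In every other term at most $k-1$ derivatives fall on $\theta$ or
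$U\theta$, so \eqref{3d}, \eqref{D1} and \eqref{D2} bound it by
$C\|\theta\|_k(\|\na\phi\|_k+\|\na\chi\|_k)$. Gronwall's lemma again gives
\eqref{stab}, and the proofs of the uniform bounds and of convergence are unchanged.
Thus \eqref{T1} and \eqref{T2} hold for $k\le m$, and \eqref{T3} holds for
$k\le m-2$. By Remark \ref{rem-W}, this covers all the estimates of
\cite[Theorem 4.1]{DW} under the corresponding hypotheses.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following anisotropic inequalities are well known; see \cite{TW,CW} for close
variants. They all come from the fundamental theorem of calculus.

\begin{lemma}\label{lem-A}
Let $k\ge0$.
\begin{enumerate}
\item If $f,\pa_zf\in Y_k$, then $f\in C([-H,0];H^k(\T))$ and
\begin{equation}\label{A1}
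[f]_k^2\le C\|f\|_k\big(\|f\|_k+\|\pa_zf\|_k\big).
\end{equation}
\item If $k\ge1$, then
\begin{equation}\label{A2}
\max_{i<k}\|\pa_x^if\|_{L^\infty(\Omega)}\le C[f]_k,\qquad
\|fg\|_k\le C[f]_k\|g\|_k .
\end{equation}
\item If $f\in Y_{k+1}$ and $g\in V_k$, then
\begin{equation}\label{A3}
\|fg\|_k^2\le C\|f\|_k\|f\|_{k+1}\|g\|_k\|\na g\|_k .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
An $H^1$ function $h$ on a bounded interval $J$, with values in a Hilbert space, is
continuous and satisfies
\begin{equation}\label{A0}
\sup_J|h|^2\le\frac1{|J|}\int_J|h|^2+2\int_J|h||h'|\le C\|h\|_{L^2}\|h\|_{H^1}.
\end{equation}
In the variable $z$, with values in $H^k(\T)$, this is (1). In the variable $x$ it
gives the first inequality of (2). The second follows from the Leibniz rule on each
horizontal line, since in every term one factor carries fewer than $k$ derivatives
and can be bounded in $L^\infty(\T)$. For (3), let $i,j\le k$. By \eqref{A0} in $x$
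and the Cauchy-Schwarz inequality in $z$,
\[
\|\pa_x^if\,\pa_x^jg\|_0^2\le[g]_k^2\int_{-H}^0\sup_x|\pa_x^if|^2\,dz
\le C[g]_k^2\,\|f\|_k\|f\|_{k+1}.
\]
By \eqref{A1} and Poincar\'e's inequality, $[g]_k^2\le C\|g\|_k\|\na g\|_k$. The
Leibniz rule now gives \eqref{A3}.
\end{proof}

\end{document}
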